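\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,indentfirst,txfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\Ap}{\mathscr{A}_{p(\cdot),\infty}}
\newcommand{\BB}{B^{s(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\bb}{b^{s(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\lL}{l^{q(\cdot)}(L^{p(\cdot)})}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{\bf\Large Matrix-Weighted Variable Besov Spaces via Geometric Means
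\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35, 47A56.\endgraf
{\it Key words and phrases}. variable Besov space, matrix weight, reducing operator,
subharmonic function, $\varphi$-transform, almost diagonal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
In this article, we give a short proof of the theorem of Yang, Yuan, and Zeng that,
for any matrix $\Ap$ weight $W$, the Besov space $\BB(W)$ coincides with its averaging
counterpart $\BB(\mathbb A)$ and has a $\varphi$-transform characterization.
The $\Ap$ condition and the subharmonicity of band-limited functions both concern means
of logarithms, and adding the two inequalities gives the main estimate.
No self-improvement of the weight, weight dimensions, infimum sequences, or duality
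are needed. As complements, we recover the boundedness of $\eta$-type, almost diagonal,
and maximal operators without the reverse H\"older inequality.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Besov spaces in which all three indices vary from point to point were defined by Almeida and
H\"ast\"o \cite{ah10}. Matrix weights entered the theory of Besov spaces with Roudenko
\cite{r03} and Frazier and Roudenko \cite{fr04}, who worked with matrix $A_p$ weights.
Bu et al. \cite{bhyy1,bhyy2} later passed to the larger classes $A_{p,\infty}$ of Nazarov and
Treil \cite{nt96} and Volberg \cite{v97}. A basic step in these theories is to replace
the weight, on each dyadic cube, by a constant matrix called its reducing operator.

Yang, Yuan, and Zeng \cite{yyz} joined these two lines of work. For log-H\"older
continuous exponents and any $W\in\Ap$ with reducing operators $\mathbb A$, they proved that
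$$\BB(W)=\BB(\mathbb A)\quad\text{and}\quad\bb(W)=\bb(\mathbb A)$$
and deduced the $\varphi$-transform characterization
\cite[Theorems 3.8, 3.29, and 3.30]{yyz}. We regard this as their main theorem, and our
purpose is to prove it more simply under the same hypotheses.

The difficult direction is to bound $\sup_Q|A_Q\vec g|$ in terms of $|W\vec g|$ for a
band-limited function $\vec g$. The proof in \cite{yyz}, like the one in \cite{bhyy2},
uses the infimum sequences of Frazier and Jawerth \cite{fj90}. It compares their majorant
sequences with those of the supremum sequences, passes to large subsets of cubes, and relies on
an estimate of $\|A_QA_R^{-1}\|$ by weight dimensions from \cite{yyz2}.
For constant exponents, Bu et al. \cite{bfxyy} recently avoided the infimum sequences.
They use instead the self-improving property of $A_{p,\infty}$ weights, again together with
weight dimensions.

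We point out that neither device is necessary. By subharmonicity, $\log|A_Q\vec g(x)|$ is at most a
constant plus a mean of $\log|A_Q\vec g|$. After taking logarithms, the weight separates from the function:
$$\log|A_Q\vec g|\le\log\|A_QW^{-1}\|+\log|W\vec g|.$$
The mean of the first term is what the $\Ap$ condition controls, and Jensen's inequality bounds
the mean of the second by the logarithm of a scalar maximal function. This is Proposition \ref{key} below.
The variable exponents are then handled by two elementary lemmas.

The inequality for $\log|\vec g|$ is a classical tool for entire functions of exponential
type (see \cite[Chapter 6]{b54}); the new point is its use with matrix weights.
We measure the oscillation of $W$ in a form of Thompson's metric \cite{t63}. The resulting bound
\eqref{mean} is a symmetric form of the $\log_+$ condition in \cite{bhyy1} and
\cite[Lemma 2.24]{yyz}, and a related estimate for the oscillation of $\log W$, for $A_p$ weights, appears in
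\cite{ns26}. The two lemmas on exponents are known in substance and are credited where they occur.
No result of \cite{yyz,yyz2} is assumed.

The remainder of this article is arranged as follows.

In Section \ref{s2}, we show that an $\Ap$ weight stays, in the mean, at a bounded distance from its
reducing operators. In Section \ref{s3}, we prove the main theorem
(Theorems \ref{main}, \ref{seq}, and \ref{phi}).
Section \ref{s4} is a complement on which the main theorem does not depend. There we
reprove the boundedness of $\eta$-type, almost diagonal, and maximal operators
\cite[Theorems 2.21, 4.5, and 2.22]{yyz}. The applications in \cite[Sections 5 and 6]{yyz} are not revisited.

Finally, we fix some notation. Let $\mathbb Z_+:=\{0,1,\dots\}$. Cubes have edges parallel to the
axes, and a cube $Q$ has edge length $l(Q)$ and center $x_Q$. Let $\cQ_j$ be the set of dyadic cubes of
edge length $2^{-j}$, $\cQ:=\bigcup_{j\in\mathbb Z}\cQ_j$, and $\cQ_+:=\bigcup_{j\ge0}\cQ_j$.
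For $r\in(0,\infty)$, let
$$\langle f\rangle_{r,Q}:=\left(\fint_Q|f|^r\right)^{1/r}\quad\text{and}\quad
\cM_rf(x):=\sup_{Q\ni x}\langle f\rangle_{r,Q}.$$
When a vector- or matrix-valued function appears in these expressions or in a function norm, we
mean its pointwise Euclidean or operator norm $\|\cdot\|$.
We write $f\lesssim g$ for $f\le Cg$ and $f\sim g$ for $f\lesssim g\lesssim f$. Constants may depend on
the dimensions, the exponents, the weight, and the fixed parameters and Schwartz functions, but not on the
cubes, the scales, or the functions being estimated.

\section{Matrix $\Ap$ Weights}\label{s2}

In this section, we collect what we need about the exponent $p(\cdot)$ and the weight.
A function $r:\Rn\to\mathbb R$ belongs to $LH$ if, for some constants $C_{\log}(r)$, $C_\infty$, and
$r_\infty$ and for all $x\neq y$,
$$|r(x)-r(y)|\le\frac{C_{\log}(r)}{\log(e+1/|x-y|)}\quad\text{and}\quad
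|r(x)-r_\infty|\le\frac{C_\infty}{\log(e+|x|)}.$$
Such a function is bounded. We denote its infimum and supremum by $r_-$ and $r_+$, and write
$r\in\mathcal P_0$ if $r_->0$. Throughout, $p(\cdot)\in\mathcal P_0\cap LH$, and the space $L^{\pp}$
is defined by
$$\rho(f):=\int_{\Rn}|f(x)|^{p(x)}\,dx\quad\text{and}\quad
\|f\|_{\pp}:=\inf\{\lambda>0:\ \rho(f/\lambda)\le1\}.$$
Since $p_+<\infty$, we have $\rho(f/\|f\|_{\pp})=1$ whenever $0<\|f\|_{\pp}<\infty$.

The first lemma is the unweighted maximal theorem \cite[Theorem 3.16]{cf13} for the exponent $p(\cdot)/r$.

\begin{lemma}\label{HL}
If $r\in(0,p_-)$, then $\|\cM_rf\|_{\pp}\lesssim\|f\|_{\pp}$ for any measurable $f$.
\end{lemma}

The second lemma allows us to compare norms cube by cube. It is a form of the localization principle in
\cite{h09} and \cite[Section 7.3]{dhhr}. Let $h(x):=(e+|x|)^{-n-1}$.

\begin{lemma}\label{loc}
Let $f$ and $g$ be measurable.
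\begin{itemize}
\item[\rm(i)] If $Q$ is a cube and $\|g\one_Q\|_{\pp}\le\|f\one_Q\|_{\pp}\le1$, then
$\rho(g\one_Q)\lesssim\rho(f\one_Q)+\int_Qh$.
\item[\rm(ii)] If $j\in\mathbb Z$ and $\|g\one_Q\|_{\pp}\le\|f\one_Q\|_{\pp}$ for any $Q\in\cQ_j$, then
$\|g\|_{\pp}\lesssim\|f\|_{\pp}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_1:=\inf_Qp$, $p_2:=\sup_Qp$, and $t:=\|f\one_Q\|_{\pp}\le1$. Then
$\rho(g\one_Q)\le t^{p_1}$ and $t^{p_2}\le\rho(f\one_Q)$. We are done if $t^{p_1}\le\int_Qh$. Otherwise,
$$\log\frac1t\le\frac1{p_-}\log\frac1{\int_Qh}\lesssim
\log\left(e+\frac1{l(Q)}\right)+\log\left(e+\operatorname{dist}(0,Q)\right).$$
The two log-H\"older conditions show that $p_2-p_1$ times each of the last two logarithms is bounded.
Hence $t^{p_1}\lesssim t^{p_2}$, which proves (i). For (ii), normalize $\|f\|_{\pp}=1$ and sum (i)
over $Q\in\cQ_j$ to obtain $\rho(g)\lesssim1$.
\end{proof}

Next, we recall the class of weights studied in \cite{yyz,yyz2}.

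\begin{definition}
A \emph{matrix weight} is a locally integrable $m\times m$ matrix-valued function $W$ on $\Rn$ that is
positive definite almost everywhere. It belongs to $\Ap$ if
$$[W]_{\Ap}:=\sup_{\text{cube }Q}\exp\left(\fint_Q\log
\frac{\|W(\cdot)W^{-1}(y)\one_Q\|_{\pp}}{\|\one_Q\|_{\pp}}\,dy\right)<\infty.$$
A \emph{reducing operator} for $W$ on $Q$ is a positive definite matrix $A_Q$ such that
$$|A_Q\vec z|\sim\frac{\|W\vec z\,\one_Q\|_{\pp}}{\|\one_Q\|_{\pp}}\quad\text{for any }\vec z\in\mathbb C^m,$$
with constants depending only on $m$ and $p(\cdot)$.
\end{definition}

Let $W\in\Ap$. The last quotient is finite, and its power of order $\min\{1,p_-\}$ is subadditive in $\vec z$.
By Carath\'eodory's theorem it is equivalent to a norm, so reducing operators exist on all cubes by John's
ellipsoid theorem (compare \cite{g03,fr04}). We fix any choice of them and let $\mathbb A:=\{A_Q\}_{Q\in\cQ_+}$.
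Applying the definition to the columns of a matrix $M$, we obtain
\begin{equation}\label{red}
\|WM\one_Q\|_{\pp}\sim\|A_QM\|\,\|\one_Q\|_{\pp}\quad\text{and, in particular,}\quad
\|WA_Q^{-1}\one_Q\|_{\pp}\sim\|\one_Q\|_{\pp}.
\end{equation}

For positive definite matrices $A$ and $B$, let
$$d(A,B):=\log\max\left\{\|AB^{-1}\|,\|BA^{-1}\|\right\}
=\sup_{\vec z\ne0}\big|\log|A\vec z|-\log|B\vec z|\big|.$$
The second expression shows that $d$ is symmetric and satisfies the triangle inequality.

\begin{proposition}\label{osc}
Let $W\in\Ap$. There exists $K\in(0,\infty)$ such that, for any cube $Q$,
\begin{equation}\label{mean}
\fint_Qd(W(y),A_Q)\,dy\le K.
\end{equation}
Moreover, for any cubes $Q$ and $R$ contained in a cube $S$,
\begin{equation}\label{chain}
d(A_Q,A_R)\lesssim1+\log\frac{l(S)}{\min\{l(Q),l(R)\}}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\|A_QW^{-1}\|\,\|WA_Q^{-1}\|\ge1$, we have
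$$d(W,A_Q)\le\log\|A_QW^{-1}\|+2\log_+\|WA_Q^{-1}\|,$$
where $\log_+:=\max\{0,\log\}$. By \eqref{red} with $M:=W^{-1}(y)$, the mean over $Q$ of the first term is at most
$C+\log[W]_{\Ap}$. For the second term, fix $r\in(0,p_-)$. Lemma \ref{HL} and \eqref{red} give
$$\langle WA_Q^{-1}\rangle_{r,Q}\|\one_Q\|_{\pp}\le\|\cM_r(WA_Q^{-1}\one_Q)\|_{\pp}\lesssim\|\one_Q\|_{\pp}.$$
As $\log_+t\le t^r/r$, this proves \eqref{mean}.

If $R\subset S$ and $l(S)\le2l(R)$, then
$$d(A_R,A_S)\le\fint_R[d(A_R,W)+d(W,A_S)]\le(1+2^n)K.$$
Any cube $R\subset S$ is joined to $S$ by at most $1+\log_2[l(S)/l(R)]$ such steps, and likewise for $Q$.
This proves \eqref{chain}.
\end{proof}

\section{Matrix-Weighted Variable Besov Spaces}\label{s3}

In this section, we prove the main theorem. From now on, we assume that
\begin{equation}\label{hyp}
p(\cdot),q(\cdot)\in\mathcal P_0\cap LH,\quad s(\cdot)\in LH,\quad\text{and}\quad W\in\Ap.
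\end{equation}
Following \cite{ah10}, for a sequence $\{f_j\}_{j\in\mathbb Z_+}$ of measurable functions, let
$$\varrho(\{f_j\}):=\sum_{j=0}^\infty\inf\left\{\lambda>0:\ \rho\left(\lambda^{-1/q(\cdot)}f_j\right)\le1\right\}$$
and $\|\{f_j\}\|_{\lL}:=\inf\{\lambda>0:\ \varrho(\{f_j/\lambda\})\le1\}$. We abbreviate
$$\cN(\{f_j\}):=\left\|\left\{2^{js(\cdot)}|f_j|\right\}\right\|_{\lL}.$$
By \cite[Theorem 3.6]{ah10}, $\|\cdot\|_{\lL}$ is a norm if $1/p+1/q\le1$. Applying this to the exponents
$p/\tau$ and $q/\tau$, with $\tau:=\min\{1,p_-/2,q_-/2\}$, shows that $\cN^\tau$ is subadditive.
By monotone convergence, it is countably subadditive.

We first reduce estimates for $\cN$ to a single scale, by the device in the proof of \cite[Lemma 4.7]{ah10}. Let
$$\Omega_j:=\left\{2^{js(\cdot)}\delta^{-1/q(\cdot)}:\ \delta\in[2^{-j},1]\right\}
\quad\text{and}\quad a:=C_{\log}(s)+C_{\log}(1/q).$$
For $t>0$, we have $j\log2\le\log(1+2^jt)+\log(e+1/t)$. Take $t:=|x-y|$ and multiply by
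$|s(x)-s(y)|+|1/q(x)-1/q(y)|$, which is at most $a/\log(e+1/t)\le a$. As in \cite[Lemma 19]{kv12}, this gives
\begin{equation}\label{omega}
\omega(x)\le e^a(1+2^j|x-y|)^a\,\omega(y)\quad\text{for any }\omega\in\Omega_j\text{ and }x,y\in\Rn.
\end{equation}
In particular, $\omega$ is comparable to a constant on each cube of $\cQ_j$.

\begin{lemma}\label{scale}
If $\|\omega g_j\|_{\pp}\le\|\omega f_j\|_{\pp}$ for any $j\in\mathbb Z_+$ and $\omega\in\Omega_j$, then
$\cN(\{g_j\})\le3^{1/q_-}\cN(\{f_j\})$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $\cN(\{f_j\})<1$ implies $\cN(\{g_j\})\le3^{1/q_-}$.
Let $\lambda_j$ be the $j$-th term of $\varrho(\{2^{js(\cdot)}f_j\})$, so that $\sum_j\lambda_j\le1$. Let
$\delta_j:=\max\{\lambda_j,2^{-j}\}$ and $\omega_j:=2^{js(\cdot)}\delta_j^{-1/q(\cdot)}\in\Omega_j$.
Then $\|\omega_jg_j\|_{\pp}\le\|\omega_jf_j\|_{\pp}\le1$. Therefore
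$\varrho(\{3^{-1/q_-}2^{js(\cdot)}g_j\})\le\sum_j\delta_j/3\le1$.
\end{proof}

\subsection{Pointwise and Averaging Besov Spaces}

A pair $(\varphi,\Phi)$ of Schwartz functions is \emph{admissible} if $\widehat\varphi$ is supported in
$\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$, while $\widehat\Phi$ is supported in
$\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le5/3\}$. We put $\varphi_0:=\Phi$ and
$\varphi_j:=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$, and call $\{\varphi_j\}$ admissible as well.

\begin{definition}
Let $A_j:=\sum_{Q\in\cQ_j}A_Q\one_Q$. The spaces $\BB(W,\varphi)$ and $\BB(\mathbb A,\varphi)$ consist of those
$\vec f\in(\mathcal S')^m$ for which, respectively,
$$\|\vec f\|_{\BB(W,\varphi)}:=\cN(\{W(\varphi_j*\vec f)\})\quad\text{and}\quad
\|\vec f\|_{\BB(\mathbb A,\varphi)}:=\cN(\{A_j(\varphi_j*\vec f)\})$$
are finite. For a scalar or vector sequence $t=\{t_Q\}_{Q\in\cQ_+}$, let
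$t_j:=\sum_{Q\in\cQ_j}|Q|^{-1/2}t_Q\one_Q$ and $\|t\|_{\bb}:=\cN(\{t_j\})$. Finally,
$\sup_{\mathbb A,\varphi}(\vec f)$ is the sequence whose entry at $Q\in\cQ_j$ is
$|Q|^{1/2}\sup_Q|A_Q(\varphi_j*\vec f)|$.
\end{definition}

The following is \cite[Theorem 3.8]{yyz}.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $\{\varphi_j\}$ be admissible. Then, for any $\vec f\in(\mathcal S')^m$,
$$\|\vec f\|_{\BB(W,\varphi)}\sim\Big\|\sup_{\mathbb A,\varphi}(\vec f)\Big\|_{\bb}
\sim\|\vec f\|_{\BB(\mathbb A,\varphi)}.$$
\end{theorem}

To prove it, we need a sub-mean value inequality on $\Rn$. We say that $\vec g\in(\mathcal S')^m$ is
\emph{band-limited at level $j$} if its Fourier transform is supported in $\{|\xi|\le2^{j+1}\}$.

\begin{lemma}\label{sub}
There exists a probability density $\mu$ on $\Rn$, with $\mu(y)\lesssim\prod_{i=1}^n(1+y_i^2)^{-1}$, such
that, for any $\vec g$ band-limited at level $j$ and any $x\in\Rn$,
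$$\log|\vec g(x)|\le2n+\int_{\Rn}\log|\vec g(x+2^{-j}y)|\,\mu(y)\,dy.$$
\end{lemma}

\begin{proof}
We may assume that $j=0$ and $x=0$. Taking the component of $\vec g$ in the direction of $\vec g(0)$, we may
also assume that $\vec g=g$ is scalar. By the Paley--Wiener--Schwartz theorem, $g$ is entire and
$|g(z)|\le C(1+|z|)^Le^{2|\operatorname{Im}z|}$ for some $C$ and $L\in\mathbb Z_+$.

Let first $n=1$, and let $P(\zeta,t):=|\operatorname{Im}\zeta|/(\pi|\zeta-t|^2)$ be the Poisson kernel.
A bounded holomorphic function $H$ on the upper half-plane satisfies
$\log|H(\zeta)|\le\int P(\zeta,t)\log|H(t)|\,dt$; see \cite[Section II.4]{g07}.
Apply this to $e^{2i\zeta}(\zeta+i)^{-L}g(\zeta)$, noting that $\log|\zeta+i|$ is its own Poisson integral.
The lower half-plane is symmetric, so
$$\log|g(\zeta)|\le2|\operatorname{Im}\zeta|+\int_{\mathbb R}P(\zeta,t)\log|g(t)|\,dt
\quad\text{for any }\zeta\notin\mathbb R.$$
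Since $\log|g|$ is subharmonic, averaging over the unit disc $\mathbb D$ gives the assertion with
$\mu_1(t):=\fint_{\mathbb D}P(\zeta,t)\,d\zeta$, where $d\zeta$ is the area measure. Integrating first in
$\operatorname{Re}\zeta$ shows that $\mu_1\le2/\pi$, and clearly $\mu_1(t)\lesssim t^{-2}$ for $|t|\ge2$.

For general $n$, apply this in each variable in turn and take $\mu(y):=\prod_i\mu_1(y_i)$.
Fubini's theorem applies throughout because $\log_+|g(y)|$ grows at most logarithmically on $\Rn$.
\end{proof}

The next estimate is the heart of the proof.

\begin{proposition}\label{key}
Let $r\in(0,\infty)$, $j\in\mathbb Z_+$, $\omega\in\Omega_j$, and $V\in\{W,A_j\}$. Then, for any $\vec g$
band-limited at level $j$, any $Q\in\cQ_j$, and any $x\in Q$,
$$\omega(x)\sup_Q|A_Q\vec g|\lesssim\cM_r(\omega V\vec g)(x).$$
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Fix $x'\in Q$, and let
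$$d\nu(y):=2^{jn}\mu(2^j(y-x'))\,dy\quad\text{and}\quad\Lambda(y):=2+2^j|x-y|.$$
On the cube $R:=Q+2^{-j}k$, where $k\in\mathbb Z^n$, the density of the probability measure $\nu$ is at most
$C|R|^{-1}\prod_i(1+k_i^2)^{-1}$. Moreover, Proposition \ref{osc} gives
$\fint_Rd(V,A_Q)\le K+d(A_R,A_Q)\lesssim\log(2+|k|)$ for either choice of $V$. Hence
\begin{equation}\label{logmean}
\int_{\Rn}[d(V,A_Q)+\log\Lambda]\,d\nu\lesssim
\sum_{k\in\mathbb Z^n}\frac{\log(2+|k|)}{\prod_i(1+k_i^2)}\lesssim1.
\end{equation}
Let $G:=\omega|V\vec g|\,\Lambda^{-(n+1)/r}$. By \eqref{omega} and the definition of $d$, for almost every $y$,
$$\log\left[\omega(x)|A_Q\vec g(y)|\right]\le\log G(y)+d(V(y),A_Q)+C\log\Lambda(y).$$
Integrate this against $\nu$. By Lemma \ref{sub} for $A_Q\vec g$, \eqref{logmean}, and Jensen's inequality,
$$\omega(x)|A_Q\vec g(x')|\lesssim\exp\left(\int\log G\,d\nu\right)\le\left(\int G^r\,d\nu\right)^{1/r}
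\lesssim\left(\int_{\Rn}\frac{2^{jn}|\omega V\vec g|^r}{\Lambda^{n+1}}\,dy\right)^{1/r}
\lesssim\cM_r(\omega V\vec g)(x).$$
Taking the supremum over $x'\in Q$ completes the proof.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vec g_j:=\varphi_j*\vec f$ and $g_j^*:=\sum_{Q\in\cQ_j}\one_Q\sup_Q|A_Q\vec g_j|$, so that the middle norm is
$\cN(\{g_j^*\})$. By Lemma \ref{scale}, it suffices to show that
$$\|\omega g_j^*\|_{\pp}\sim\|\omega V\vec g_j\|_{\pp}\quad\text{for any }\omega\in\Omega_j\text{ and }V\in\{W,A_j\}.$$
The estimate $\lesssim$ follows from Proposition \ref{key} with $r:=p_-/2$ and Lemma \ref{HL}.
The converse is trivial for $V=A_j$. For $V=W$, we have $|W\vec g_j|\le\|WA_Q^{-1}\|g_j^*$ on $Q\in\cQ_j$, where
$\omega g_j^*$ is comparable to a constant. Thus \eqref{red} gives
$\|\omega W\vec g_j\one_Q\|_{\pp}\lesssim\|\omega g_j^*\one_Q\|_{\pp}$, and Lemma \ref{loc}(ii) finishes the proof.
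\end{proof}

\subsection{Pointwise and Averaging Sequence Spaces}

For $\vec t=\{\vec t_Q\}_{Q\in\cQ_+}\subset\mathbb C^m$, the spaces $\bb(W)$ and $\bb(\mathbb A)$ are defined by
$$\|\vec t\|_{\bb(W)}:=\cN(\{W\vec t_j\})\quad\text{and}\quad\|\vec t\|_{\bb(\mathbb A)}:=\cN(\{A_j\vec t_j\}).$$

\begin{theorem}\label{seq}
Assume \eqref{hyp}. Then $\|\vec t\|_{\bb(W)}\sim\|\vec t\|_{\bb(\mathbb A)}$ for any $\vec t$.
\end{theorem}

\begin{proof}
Let $\omega\in\Omega_j$ and $Q\in\cQ_j$. By \eqref{omega} and the definition of $A_Q$, we have
$\|\omega W\vec t_j\one_Q\|_{\pp}\sim\|\omega A_j\vec t_j\one_Q\|_{\pp}$.
Now apply Lemmas \ref{loc}(ii) and \ref{scale} in both directions.
\end{proof}

\subsection{The $\varphi$-Transform Characterization}

Let $\{\varphi_j\}$ and $\{\psi_j\}$ be admissible and $\widetilde\varphi_j:=\varphi_j(-\cdot)$. For $Q\in\cQ_j$, let
$\varphi_Q:=|Q|^{1/2}\varphi_j(\cdot-x_Q)$, and define $\psi_Q$ in the same way. With the bilinear pairing, set
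$$(S_\varphi\vec f)_Q:=\langle\vec f,\varphi_Q\rangle=|Q|^{1/2}(\widetilde\varphi_j*\vec f)(x_Q)
\quad\text{and}\quad T_\psi\vec t:=\sum_{Q\in\cQ_+}\vec t_Q\psi_Q.$$
We call $\{\psi_j\}$ \emph{dual} to $\{\varphi_j\}$ if $\sum_j\widehat{\varphi_j}(-\xi)\widehat{\psi_j}(\xi)=1$ for
any $\xi$. (The reflection, which is not written in \cite{yyz}, is dictated by the pairing.)
In that case, the Frazier--Jawerth identity \cite[(12.4)]{fj90} states that $f=T_\psi S_\varphi f$ in $\mathcal S'$
for any $f\in\mathcal S'$.

\begin{theorem}\label{phi}
Assume \eqref{hyp} and let $\{\varphi_j\}$ and $\{\psi_j\}$ be admissible. Then
$$S_\varphi:\ \BB(W,\widetilde\varphi)\to\bb(W)\quad\text{and}\quad T_\psi:\ \bb(W)\to\BB(W,\varphi)$$
are bounded. If $\{\psi_j\}$ is dual to $\{\varphi_j\}$, then $T_\psi\circ S_\varphi$ is the identity on
$\BB(W,\widetilde\varphi)$.
\end{theorem}

\begin{proof}
By Theorems \ref{main} and \ref{seq}, we may work with $\mathbb A$. The number $|A_Q(S_\varphi\vec f)_Q|$ is at most the
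entry of $\sup_{\mathbb A,\widetilde\varphi}(\vec f)$ at $Q$, so $S_\varphi$ is bounded.

Let $\|\vec t\|_{\bb(\mathbb A)}\le1$ and $R\in\cQ_i$. From $\|2^{is(\cdot)}A_i\vec t_i\|_{\pp}\le1$ and
$\|\one_R\|_{\pp}\ge|R|^{1/p_-}$, we obtain $|A_R\vec t_R|\le2^{Ci}$. Comparing $A_R$ with $A_{[0,1)^n}$ by
\eqref{chain}, we get $|\vec t_R|\lesssim[2^i(1+|x_R|)]^C$. On the other hand, $\psi$ has vanishing moments of all
orders. Hence, for any $N$ and any $\phi\in\mathcal S$, the quantity $[2^i(1+|x_R|)]^N|\langle\psi_R,\phi\rangle|$ is
bounded by a Schwartz seminorm of $\phi$. Thus the series $T_\psi\vec t$ converges in $(\mathcal S')^m$.

Now let $x\in Q\in\cQ_j$, $\omega\in\Omega_j$, and $r:=p_-/2$. We have $\varphi_j*\psi_R=0$ unless $|i-j|\le1$.
In that case, let $\Lambda_R:=2+2^j|x-x_R|$. For any $N$, the rapid decay of $\varphi_j*\psi_i$, \eqref{chain}, and
\eqref{omega} give, respectively,
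\begin{gather*}
|\varphi_j*\psi_R(x)|\lesssim|R|^{-1/2}\Lambda_R^{-N},\qquad\|A_QA_R^{-1}\|\lesssim\Lambda_R^C,\\
\omega(x)|R|^{-1/2}|A_R\vec t_R|\lesssim\Lambda_R^a\langle\omega A_i\vec t_i\rangle_{r,R}
\lesssim\Lambda_R^{a+n/r}\cM_r(\omega A_i\vec t_i)(x).
\end{gather*}
Multiplying these estimates and summing over $R$, with $N$ large, we find that
$$\omega|A_j(\varphi_j*T_\psi\vec t)|\lesssim\cM_r(\omega f_j),\quad\text{where }
f_j:=\sum_{i\ge0,\ |i-j|\le1}|A_i\vec t_i|.$$
Since $s(\cdot)$ is bounded, $\cN(\{f_j\})\lesssim1$. Lemmas \ref{HL} and \ref{scale} now show that $T_\psi$ is
bounded. The last assertion is the Frazier--Jawerth identity.
\end{proof}

\section{Almost Diagonal and Maximal Operators}\label{s4}

In this section, we treat the operator estimates of \cite{yyz}. Here a power of $\|A_QW^{-1}\|$ has to be integrated.
The required bound, which is proved by a stopping time argument in \cite[Proposition 2.25]{yyz}, follows at once from
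\eqref{mean} and the scalar John--Nirenberg inequality \cite{jn61}. The latter states that
$\fint_S\exp(c_n|b-\fint_Sb|/\|b\|_{\rm BMO})\le C_n$ for any nonconstant $b\in{\rm BMO}$ and any cube $S$.
We write $\gamma_Q(x):=\|W(x)A_Q^{-1}\|$.

\begin{lemma}\label{JN}
There exists $u\in(0,\min\{1,p_-\})$, depending only on $n$, $m$, $p(\cdot)$, and $[W]_{\Ap}$, such that, for any cube
$Q$, any measurable $\vec f$, and almost every $x$,
$$\langle W(x)W^{-1}\vec f\rangle_{u/2,3Q}\lesssim\gamma_Q(x)\langle\vec f\rangle_{u,3Q}.$$
\end{lemma}

\begin{proof}
Let $b(y):=d(W(y),A_Q)$. For any cube $S$, we have $|b-d(A_S,A_Q)|\le d(W,A_S)$. Proposition \ref{osc} therefore gives
$\|b\|_{\rm BMO}\le2K$ and $\fint_{3Q}b\lesssim1$. For small $u$, the John--Nirenberg inequality yields
$\fint_{3Q}\|A_QW^{-1}\|^u\le\fint_{3Q}e^{ub}\lesssim1$. It remains to apply the Cauchy--Schwarz inequality to
$|W(x)W^{-1}\vec f|\le\gamma_Q(x)\|A_QW^{-1}\|\,|\vec f|$.
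\end{proof}

\subsection{$\eta$-Type Operators and Almost Diagonal Operators}

For $j\in\mathbb Z_+$ and $\alpha,N\in(0,\infty)$, let
$$\eta^{(\alpha)}_{j,N,W}(\vec f)(x):=
\left[\int_{\Rn}\frac{2^{jn}|W(x)W^{-1}(y)\vec f(y)|^\alpha}{(1+2^j|x-y|)^{\alpha N}}\,dy\right]^{1/\alpha}.$$

\begin{theorem}\label{eta}
Let $p(\cdot)\in\mathcal P_0\cap LH$, $W\in\Ap$, and $\alpha:=u/2$, with $u$ as in Lemma \ref{JN}. Then
\begin{equation}\label{etab}
\sup_{j\in\mathbb Z_+}\big\|\eta^{(\alpha)}_{j,N,W}(\vec f)\big\|_{\pp}\lesssim\|\vec f\|_{\pp}
\quad\text{for any given }N>n/\alpha.
\end{equation}
\end{theorem}

\begin{proof}
Let $H_i:=\sum_{Q\in\cQ_i}\gamma_Q\langle\vec f\rangle_{u,3Q}\one_Q$. By \eqref{red},
$\|H_i\one_Q\|_{\pp}\lesssim\|\one_Q\cM_u\vec f\|_{\pp}$ for any $Q\in\cQ_i$. Hence Lemmas \ref{loc}(ii) and \ref{HL} give
$\|H_i\|_{\pp}\lesssim\|\vec f\|_{\pp}$ for any $i\in\mathbb Z$.
If $x\in Q\in\cQ_{j-k}$, then $3Q$ contains the ball of radius $2^{k-j}$ about $x$. Splitting the integral into dyadic
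annuli and using Lemma \ref{JN}, we obtain
$$\left[\eta^{(\alpha)}_{j,N,W}(\vec f)\right]^\alpha\lesssim\sum_{k=0}^\infty2^{-k(\alpha N-n)}H_{j-k}^\alpha.$$
The triangle inequality in $L^{p(\cdot)/\alpha}$ completes the proof.
\end{proof}

Let $\alpha_W$ be the supremum of all $\alpha\in(0,1]$ for which \eqref{etab} holds. It is positive by Theorem \ref{eta}.
For $Q\in\cQ_j$, $R\in\cQ_i$, and $\ell:=\min\{i,j\}$, put
$$b^{DEF}_{Q,R}:=2^{-(j-\ell)E-(i-\ell)F}(1+2^\ell|x_Q-x_R|)^{-D}.$$
A scalar matrix $B=\{b_{Q,R}\}_{Q,R\in\cQ_+}$ is \emph{$(D,E,F)$-almost diagonal} if $|b_{Q,R}|\lesssim b^{DEF}_{Q,R}$.
It acts by $(B\vec t)_Q:=\sum_Rb_{Q,R}\vec t_R$. The deduction below follows that of \cite[Theorem 4.5]{yyz}.

\begin{theorem}\label{ad}
Assume \eqref{hyp}. Any $(D,E,F)$-almost diagonal matrix is bounded on $\bb(W)$ if
$$D>\frac n{\alpha_W}+C_{\log}(s)+C_{\log}(1/q),\quad E>\frac n2+s_+,\quad\text{and}\quad
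F>\frac n{\alpha_W}-\frac n2-s_-.$$
\end{theorem}

\begin{proof}
Choose $\alpha\in(0,1]$ satisfying \eqref{etab} such that these inequalities hold with $\alpha$ in place of $\alpha_W$.
By \eqref{omega}, $\omega\,\eta^{(\alpha)}_{\ell,D,W}(\vec f)\lesssim\eta^{(\alpha)}_{\ell,D-a,W}(\omega\vec f)$ for any
$\omega\in\Omega_\ell$. As $D-a>n/\alpha$, Lemma \ref{scale} gives
\begin{equation}\label{vv}
\cN\left(\left\{\eta^{(\alpha)}_{\ell,D,W}(\vec f_\ell)\right\}_\ell\right)\lesssim\cN(\{\vec f_\ell\}_\ell).
\end{equation}
For $x\in Q\in\cQ_j$, let $G_{j,i}(x):=|Q|^{-1/2}\sum_{R\in\cQ_i}b^{DEF}_{Q,R}|W(x)\vec t_R|$, and let $G_{j,i}:=0$ if $i<0$.
For $y\in R$, we have $\vec t_R=2^{-in/2}\vec t_i(y)$ and $1+2^\ell|x_Q-x_R|\sim1+2^\ell|x-y|$.
Bounding the sum by the $l^\alpha$ quasi-norm of its terms, and averaging each term over $y\in R$, we find that
$$G_{j,i}\lesssim2^{-(j-\ell)(E-n/2)-(i-\ell)(F+n/2-n/\alpha)}\,\eta^{(\alpha)}_{\ell,D,W}(W\vec t_i).$$
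Fix $k:=i-j$ and let $k^\pm:=\max\{0,\pm k\}$, so that $j=\ell+k^-$ and $i=\ell+k^+$.
Then $2^{js(\cdot)}\le2^{k^-s_+}2^{\ell s(\cdot)}$ and $2^{\ell s(\cdot)}\le2^{-k^+s_-}2^{is(\cdot)}$.
Indexing by $\ell$ and using \eqref{vv}, we obtain
$$\cN(\{G_{j,j+k}\}_j)\lesssim2^{-k^-(E-n/2-s_+)-k^+(F+n/2-n/\alpha+s_-)}\|\vec t\|_{\bb(W)}.$$
Summing the $\tau$-th powers over $k\in\mathbb Z$ gives $\cN(\{\sum_iG_{j,i}\}_j)\lesssim\|\vec t\|_{\bb(W)}$.
In particular, $\sum_iG_{j,i}$ is finite almost everywhere, so the series defining $B\vec t$ converge absolutely.
Since $|W(B\vec t)_j|\lesssim\sum_iG_{j,i}$, the proof is complete.
\end{proof}

\subsection{The Maximal Operator}

In \cite{yyz}, Theorem \ref{eta} is deduced from a bound for
$$\cM^{(\alpha)}_W\vec f(x):=\sup_{S\ni x}\langle W(x)W^{-1}\vec f\rangle_{\alpha,S},$$
which in turn rests on a reverse H\"older inequality. We have not needed this bound, but it also follows from the lemmas
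above. We use a stopping time in the manner of Goldberg \cite{g03}, and errors that are summable over a sparse family, as
in \cite{gor26}. We also use H\"ast\"o's formula \cite[Theorem 2.4]{h09},
\begin{equation}\label{ltg}
\|g\|_{\pp}^{p_\infty}\sim\sum_{U\in\cQ_0}\|g\one_U\|_{\pp}^{p_\infty},
\end{equation}
which extends from $p_-\ge1$ to $p_->0$ by taking powers of $|g|$.

\begin{theorem}\label{max}
Under the assumptions of Theorem \ref{eta}, $\|\cM^{(\alpha)}_W\vec f\|_{\pp}\lesssim\|\vec f\|_{\pp}$.
\end{theorem}

\begin{proof}
Let $G:=\cM_u\vec f$ and $c_Q:=\langle\vec f\rangle_{u,3Q}\le\inf_QG$. Any cube containing $x$ lies in $3Q$ for some
dyadic $Q\ni x$ of comparable size. By Lemmas \ref{JN} and \ref{HL} and monotone convergence, it therefore suffices to
assume that $\|G\|_{\pp}=1$ and to bound the norm of
$$T:=\sup_{Q\in\cQ,\ l(Q)\le2^J}\gamma_Qc_Q\one_Q$$
uniformly in $J\in\mathbb Z_+$.

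Given $Q\in\cQ$ and $\Gamma>K+1$, select the maximal dyadic cubes $R\subset Q$ with $c_R>\Gamma c_Q$ or $d(A_R,A_Q)>\Gamma$.
Those of the first kind lie in $\{\cM_u(\vec f\one_{3Q})>\Gamma c_Q\}$, so their total measure is at most $C\Gamma^{-u}|Q|$.
Those of the second kind satisfy $\fint_Rd(W,A_Q)>\Gamma-K$, so their total measure is at most $K|Q|/(\Gamma-K)$ by
\eqref{mean}. Fix $\Gamma$ so large that the part $E_Q$ of $Q$ outside the selected cubes has $|E_Q|\ge|Q|/2$.
Starting from $\cQ_{-J}$ and iterating, we obtain a family $\mathscr S$ with disjoint sets $E_Q$. If $Q$ is the smallest
cube of $\mathscr S$ containing a dyadic cube $R$, then $\gamma_Rc_R\le\Gamma e^\Gamma\gamma_Qc_Q$.
Thus $T\lesssim T_1+T_2$, where $T_1$ and $T_2$ are the suprema over the cubes of $\mathscr S$ with $l(Q)\le1$ and
$l(Q)>1$, respectively.

Let $Q\in\mathscr S$ and $l(Q)\le1$. Since $\one_Q\lesssim\cM_u\one_{E_Q}$, Lemma \ref{HL} and \eqref{red} give
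$\|\gamma_Qc_Q\one_Q\|_{\pp}\lesssim\|G\one_{E_Q}\|_{\pp}\le1$. Also $\int_Qh\lesssim\int_{E_Q}h$. By Lemma \ref{loc}(i),
$$\rho(T_1)\le\sum_{Q\in\mathscr S,\ l(Q)\le1}\rho(\gamma_Qc_Q\one_Q)
\lesssim\sum_{Q\in\mathscr S}\left[\rho(G\one_{E_Q})+\int_{E_Q}h\right]\lesssim1.$$

In the rest of the proof, $Q$ ranges over the cubes of $\mathscr S$ with $l(Q)>1$. For $U\in\cQ_0$, the inequality
$\gamma_Q\le\gamma_U\|A_UA_Q^{-1}\|$ and \eqref{red} give
$$\|T_2\one_U\|_{\pp}\lesssim\sup_{Q\supset U}c_Q\|A_UA_Q^{-1}\|\,\|\one_U\|_{\pp}
\sim\sup_{Q\supset U}c_Q\|\gamma_Q\one_U\|_{\pp}.$$
Using \eqref{ltg}, \eqref{red}, and $\|\one_U\|_{\pp}=1$, we conclude that
$$\|T_2\|_{\pp}^{p_\infty}\lesssim\sum_Qc_Q^{p_\infty}\|\gamma_Q\one_Q\|_{\pp}^{p_\infty}
\sim\sum_Qc_Q^{p_\infty}|E_Q|\le\sum_{U\in\cQ_0}\Big(\inf_UG\Big)^{p_\infty}
\le\sum_{U\in\cQ_0}\|G\one_U\|_{\pp}^{p_\infty}\sim1.$$
This completes the proof.
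\end{proof}

\end{document}
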